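\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{defintro}{Definition}

\def\R{\mathbb R}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\Diffloc{\mathrm{Diff}_{loc}}
\def\Int{\operatorname{int}}
\def\orb{\operatorname{orb}}

\begin{document}

\title{A short proof of the germ-typicality\\ of the Newhouse phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger, Crovisier and Pujals proved that, for $2\le r<\infty$, a surface local
diffeomorphism with a dissipative bicycle lies in the closure of an open set where
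the coexistence of infinitely many sinks is $C^r$-germ-typical. We give a short
proof of their theorem, which relies only on the classical local theory of
hyperbolic periodic points.

The main step shows that a blender which covers a source, and whose branches
reverse the weak direction, yields a parablender of any order for a dense set of
families. It is an induction on the order of the jets and needs no renormalization.
\end{abstract}

\tableofcontents
\bigskip

Newhouse \cite{Ne74,Ne79} found open sets of surface maps in which a Baire-generic
map has infinitely many sinks. This coexistence is now called the \emph{Newhouse
phenomenon}. Genericity among maps says little about what is seen along a parameter
family, which is Kolmogorov's test for the importance of a behavior. Berger
\cite{Be16,Be17} built open sets of families in which a generic family has
infinitely many sinks at every parameter. Berger, Crovisier and Pujals \cite{BCP22}
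then moved the open condition from the families to the maps, by means of the next
two notions.

Let $M$ be a compact surface and $U\subset M$ an open set with smooth boundary. Let
$\Diffloc^r(U,M)$ be the space of $C^r$-maps $\overline U\to M$ with everywhere
invertible differential. A \emph{$C^r$-family} $\hat f=(f_a)$ of such maps is a
$C^r$-map $(a,z)\mapsto f_a(z)$ on $[-1,1]\times\overline U$. Maps and families
carry the uniform $C^r$-topology.

\begin{defintro}[Germ-typicality]
Let $\cU$ be an open set of maps. A property is \emph{$C^r$-germ-typical} in $\cU$
if the space of $C^r$-families of maps of $\cU$ has a residual subset $\cR$, with a
lower semi-continuous function $\delta\colon\cR\to(0,\infty)$, such that $f_a$ has
the property whenever $\hat f\in\cR$ and $|a|<\delta(\hat f)$.
\end{defintro}

A periodic source $S$ is \emph{projectively hyperbolic} if its eigenvalues have
distinct moduli. It then has a weak direction $E^{cu}$, a strong direction $E^{uu}$
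and a strong unstable manifold $W^{uu}(S)$.

\begin{defintro}[Bicycle]
A periodic saddle $P$ and a projectively hyperbolic source $S$ form a
\emph{bicycle} if there are three connections:
\begin{enumerate}[\rm(a)]
\item $W^u(P)$ contains $S$;
\item $W^{uu}(S)$ meets $W^s(P)$;
\item $W^u(P)$ has a tangency with $W^s(P)$.
\end{enumerate}
The saddle and the bicycle are \emph{dissipative} if the product of the eigenvalues
of $P$ has modulus less than $1$.
\end{defintro}

The purpose of this paper is to give a simpler proof of their main result.

\begin{theo}[Berger--Crovisier--Pujals]\label{main}
Let $2\le r<\infty$ and let $f\in\Diffloc^r(U,M)$ have a dissipative bicycle. Then
$f$ is in the closure of an open set $\cU^r\subset\Diffloc^r(U,M)$ in which the
Newhouse phenomenon is $C^r$-germ-typical.
\end{theo}

The proof in \cite{BCP22} stabilizes the tangency by Newhouse's theorem. It then
builds strong heterocycles, chains of heterocycles and paraheterocycles, and
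renormalizes in phase and in parameter to reach the nearly affine parablenders of
\cite{BCP16}. It concludes with the main theorem of \cite{Be17}. None of these
results is used below. Besides the stable manifold theorem, we quote only
Sternberg's theorem and the inclination lemma.

Two recent works are close to ours. Berger and Biebler \cite{BB26} obtain infinitely
many sinks at almost every parameter of generic families in a certain open set of
maps, even for $r=\infty$. This goes beyond germ-typicality. Their proof is a
renormalization scheme of some seventy pages, and they refer to \cite{BCP22} for the
link between their open set and bicycles. Mints and Turaev \cite{MT26} work in any
sectionally dissipative Newhouse domain. They obtain infinitely many sinks on an open
set of parameters for a dense, rather than residual, set of families.

\subsection*{Blenders near a bicycle}
We first perturb the bicycle to get a blender, in the sense of Bonatti and D\'iaz
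\cite{BD96}, which covers the source (Theorem~\ref{t.blender}). Its branches
approximate explicit maps of rank one. As in \cite{BCP22} and in the work of Li and
Turaev \cite{LT24}, they come from long stays near the two periodic points, tuned by
an irrational ratio of exponents. The tangency serves to fold $W^s(P)$ across
$W^{uu}(S)$. Using the right arm of the fold makes every branch of the blender
reverse the weak direction.

\subsection*{Paradynamics without renormalization}
Parablenders were introduced in \cite{Be16} and described in \cite{BCP16} by a
covering property in the space of jets. We obtain this property one order at a time
(Theorem~\ref{t.para}). Suppose that it holds at order $d-1$. A moving point is then
followed by an unstable leaf up to an error $v\,a^d$, and we call $v$ a
\emph{defect}. A small perturbation gives the source a defect $V\ne0$. A detour
through the source turns $v$ into $v+V/t$, where $t$ has the sign we want and, up to
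a bounded factor, the size we want. So every defect can be reduced by a definite
proportion, and compactness gives the covering property at order $d$.

The idea of cancelling a derivative by a passage near a source and a change of sign
comes from the chains of \cite[Section~4]{BCP22}, where each cancellation needs a new
heterocycle and a new perturbation. An induction from one robust order to the next,
starting from a negative multiplier and a non-zero speed, is carried out by
renormalization in \cite{BB26}. What we add is the contraction of defects. It takes
place inside a single family, and involves only the affine action of the branches on
the top coefficient of a jet.

\subsection*{Creation of sinks}
The last step (Theorem~\ref{t.sinks}) follows the strategy of \cite{Be17}: two sites
of perturbation are used on alternate parameter intervals, and the inclination lemma
is applied in the projective bundle. The use of a tangency with a strong foliation
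goes back to \cite{DNP06}. We give a complete proof, in which the sinks are closed by
a single perturbation.

The method gives no lower bound on $\delta$. It therefore says nothing about the case
$r=\infty$ or about almost every parameter, for which we refer to \cite{BB26}.

\section{Objects used in the proof}\label{s.objects}

\subsection{Preliminaries}
Smooth means $C^\infty$, and all the orbits considered lie in $U$. An \emph{inverse
branch}, or \emph{branch}, of length $n$ is a local diffeomorphism $G$ with
$f^n\circ G=\mathrm{id}$. An \emph{arc of $W^u(P)$} is the image of an arc of the
local unstable manifold by an iterate of $f$, so its points come with a backward
orbit. Arcs of $W^{uu}(S)$ are defined likewise. An \emph{arc of $W^s(P)$} is the
image of an arc of the local stable manifold by a branch. Compact arcs, and branches
restricted to compact sets, have continuations for nearby maps. Along a smooth family
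these continuations are smooth in the parameter.

We use two classical results.

\medskip\noindent
\textbf{Sternberg's theorem} \cite{St58}. \emph{Consider a smooth local
diffeomorphism of the plane with a hyperbolic fixed point. If the eigenvalues satisfy
$\lambda_i\ne\lambda_1^{m}\lambda_2^{n}$ for all integers $m,n\ge0$ with $m+n\ge2$,
then the map is linear in a smooth chart.}

\medskip\noindent
\textbf{Inclination lemma} (see \cite{PT93}, and \cite[Lemma C.6]{BB23} for
parameters). \emph{Let $(h_a)$ be a smooth family of local diffeomorphisms of a
manifold, indexed by a compact interval. Let $Q_a$ be a continuous family of
hyperbolic fixed points with one-dimensional unstable manifolds. Let $(\Delta_a)$ be
a smooth family of curves crossing $W^s(Q_a)$ transversally at a point which depends
continuously on $a$. Then any smooth family of compact arcs of $W^u(Q_a)$ is the
limit, as $n\to\infty$, of smooth families of subarcs of $h_a^n(\Delta_a)$. The
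convergence is $C^r$, jointly in $a$ and along the arc, for every finite $r$.}

\subsection{Reversing configurations}
We give $\R^2$ the maximum norm and set $e=(0,1)$. A vector $u=(u_x,u_y)$ is
\emph{vertical} if $|u_x|\le|u_y|/10$ and \emph{horizontal} if $|u_y|\le|u_x|/10$. A
\emph{horizontal graph} is the graph of a $C^1$-function $\gamma$ on a segment, with
$|\gamma'|<1/10$. An invertible matrix $A$ is \emph{admissible} if
\begin{itemize}
\item[--] it sends every $u\ne0$ with $|u_y|\ge|u_x|/10$ into the interior of the
vertical cone;
\item[--] $|A^{-1}u|>3|u|$ for every horizontal $u\ne0$.
\end{itemize}
An admissible matrix is \emph{expanding} if $|Au|>3|u|$ for every vertical $u\neq 0$,
and \emph{reversing} if $A_{22}<0$. These three conditions are open.

If $A$ is admissible, then $A$ preserves vertical vectors and $A^{-1}$ preserves
horizontal ones. Hence products of admissible matrices are admissible. The first
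condition gives $|A_{21}|<|A_{22}|/10$. Applied to $(\pm1,1)$, it also gives
$\|A\|\le1.1\,|A_{22}|$. So for $u\ne0$ vertical, $(Au)_y$ has the sign of
$A_{22}u_y$, and
\begin{equation}\label{e.dom}
|Au|\ge\tfrac12\|A\|\,|u|.
\end{equation}

Consider a smooth chart containing $[-2,2]^2$ and a rectangle
$D=[-1,1]\times[-\varepsilon,1]$ in it, with $0<\varepsilon<1$. A branch $G$ is
\emph{admissible at $z\in D$} if $G(z)\in\Int D$ and $DG(z)$ is admissible. It is
\emph{expanding}, or \emph{reversing}, at $z$ if in addition $DG(z)$ is.

\begin{definition}
A map has a \emph{reversing configuration} if there are such a rectangle $D$, a
dissipative saddle $P$ and a projectively hyperbolic source $S$, with
$D\cap\orb(S)=\{S\}$, which satisfy the following.
\begin{enumerate}
\item[$(R_1)$] A branch $g$ fixing $S$ is admissible and not reversing at every point
of $D$, and $\|Dg\|<1$ on $D$.
\item[$(R_2)$] At each point of $D$, some branch is expanding and reversing.
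\item[$(R_3)$] Every point of $D$ is arbitrarily close to arcs of $W^u(P)$ which are
horizontal graphs over $[-2,2]$.
\item[$(R_4)$] The tangent lines of some arc $W\subset\Int D$ of $W^s(P)$ form a
curve in the projective bundle which crosses transversally the stable manifold of
$(S,E^{uu})$ for the action of $Dg$.
\end{enumerate}
\end{definition}

To explain $(R_4)$, let $\alpha,\beta$ be the eigenvalues of $Dg(S)$, with
$|\alpha|<|\beta|<1$. The fixed point $(S,E^{uu})$ has eigenvalues $\alpha$, $\beta$
and $\beta/\alpha$, so it is hyperbolic. Its unstable manifold consists of all the
lines at $S$ other than $E^{cu}$. Note that $E^{cu}$ is vertical by $(R_1)$.

\begin{theo}\label{t.blender}
Let $2\le r<\infty$. A map $f\in\Diffloc^r(U,M)$ with a dissipative bicycle is in the
closure of an open set of maps which have a reversing configuration.
\end{theo}

\subsection{The covering property for jets}
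Let $(f_a)$ be a smooth family such that $f_0$ has a reversing configuration. Let
$J^d=(\R^2)^{d+1}$ be the space of Taylor polynomials of order $d$, or \emph{jets},
of curves $a\mapsto z(a)$ at $a=0$. The \emph{base point} of a jet is $\pi(z)=z(0)$.
A branch $G$ of $f_0$ has a continuation $(G_a)$, and we let $\hat Gz$ be the jet of
$a\mapsto G_a(z(a))$. The jet of the continuation $(S_a)$ of the source is denoted by
$\hat S$.

\begin{definition}
The family has the \emph{covering property of order $d$} if there is a compact
neighborhood $B\subset\pi^{-1}(D)$ of $\hat S$ in $J^d$ such that each $z\in B$ is
sent into $\Int B$ by a branch which is expanding at $\pi(z)$.
\end{definition}

By compactness, there are then a finite set $\cG$ of branches and a cover of $B$ by
compact sets $B_G\subset B$, $G\in\cG$, such that $G$ serves for every $z\in B_G$. So
each $z\in B$ has an \emph{itinerary}. This is a sequence $(G_k)_{k\ge1}$ in $\cG$
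such that the jets $z_0=z$ and $z_k=\hat G_kz_{k-1}$ satisfy $z_{k-1}\in B_{G_k}$.

\begin{theo}\label{t.para}
Let $(f_a)$ be a smooth family such that $f_0$ has a reversing configuration, and let
$d\ge0$. An arbitrarily $C^\infty$-small perturbation of the family, which leaves
$f_0$ unchanged, has the covering property of order $d$.
\end{theo}

\begin{theo}\label{t.sinks}
Let $2\le r<\infty$. Consider a smooth family $(f_a)$ such that $f_0$ has a reversing
configuration, and which has the covering property of order $r$. There are $\delta>0$
and a $C^r$-neighborhood $\cV$ of the family such that, for every $N$, the families
having a sink of period at least $N$ at every $a\in[-\delta,\delta]$ are dense in
$\cV$.
\end{theo}

\section{Deduction of Theorem~\ref{main}}
Let $\cU^r$ be the open set given by Theorem~\ref{t.blender}. Call an open set $\cV$
of $C^r$-families in $\cU^r$ \emph{good} if it satisfies the conclusion of
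Theorem~\ref{t.sinks} for some $\delta_\cV>0$. Smooth families are dense. So, by
Theorems~\ref{t.para} and~\ref{t.sinks}, every non-empty open set of families
contains a non-empty good one. A maximal collection of pairwise disjoint good sets
therefore has a dense union. On this union, the numbers $\delta_\cV$ define a locally
constant function $\delta$.

Let $\cR_N$ be the set of families $\hat f$ in the union which have a sink of period
at least $N$ at every parameter $|a|\le\delta(\hat f)$. It is dense by construction.
It is open because sinks persist and the parameter interval is compact. The residual
set $\cR=\bigcap_N\cR_N$ and the function $\delta$ are as required. \qed

\section{From bicycles to reversing configurations}
This section proves Theorem~\ref{t.blender}.

\subsection{Coordinates and transitions}

\begin{lemma}\label{l.prep}
The map $f$ is a $C^r$-limit of smooth maps which have small smooth charts, centered
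at $S$ and at $P$ and containing $[-2,2]^2$, and four branches as follows.
\begin{enumerate}[\rm(i)]
\item The branches $\cS$ and $\cP$ fix $S$ and $P$ respectively. In the charts,
$\cS(x,y)=(\alpha x,\beta y)$ and $\cP(x,y)=(\sigma x,\lambda y)$, where
$0<\alpha<\beta<1$, $0<\sigma<1<\lambda$ and $\log\beta/\log\lambda\notin\mathbb Q$.
\item The branch $\cA=(\cA_x,\cA_y)$ sends $S$ to a point of $(-1,1)\times\{0\}$ in
the chart of $P$, and $\kappa:=\partial_y\cA_y(0)>0$.
\item The branch $\cH$ sends a segment $\{0\}\times T$ of the chart of $P$, with
$T\subset(0,1)$, into the square $(-1,1)^2$ of the chart of $S$. The second
coordinate of $\omega(t):=\cH(0,t)$ has, in $\Int T$, a non-degenerate critical point
and a zero $t_0$ with $\omega_y'(t_0)<0$.
\item For $s$ small, a smooth perturbation which tends to $0$ with $s$ replaces $\cA$
by $\cA+(0,s)$ on a fixed neighborhood of $S$, and does not change $\cS$, $\cP$,
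$\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a full orbit for each of the connections (a), (b), (c). These orbits accumulate
only on $\orb(P)\cup\orb(S)$. They may merge in the future, but far enough in the past
each of them has a point which lies on neither of the other two. Call these points
$z_{\rm a},z_{\rm b},z_{\rm c}$. Precomposing $f$ with a diffeomorphism supported near
one of them moves the corresponding connection freely and does not affect the others.

We can therefore make $f$ smooth, make the logarithms of the moduli of the four
eigenvalues rationally independent, and then restore the three connections. We do so
in such a way that (b) is transverse and, in (a), the arc of $W^u(P)$ is not tangent
to $E^{cu}$. Sternberg's theorem, applied to twice a common period, gives (i). We take
the charts so small that perturbations near $z_{\rm a},z_{\rm b},z_{\rm c}$ do not
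affect $\cS$ and $\cP$. Going back along (a) gives $\cA$, with $\kappa\ne0$.

By (b) and the inclination lemma, arcs of $W^{uu}(S)$ converge to the arc of $W^u(P)$
through $z_{\rm c}$. Their backward orbits follow the past of (c) and then (b), so
they do not come back near $z_{\rm c}$. A small perturbation near $z_{\rm c}$ thus
gives one of these arcs a quadratic tangency with $W^s(P)$, at a point whose orbit
does not land on $P$. Going back along the orbit of this tangency gives a branch $\cH$
and a segment $T\not\ni0$ on which $\omega_y$ has a non-degenerate double zero. A
further small perturbation near $z_{\rm c}$ splits it into two simple zeros with
opposite slopes, with a non-degenerate critical point between them.

Changing the sign of $y$ if needed, first at $P$ and then at $S$, we get
$T\subset(0,1)$ and $\kappa>0$. We let $t_0$ be the zero with negative slope. Finally,
(iv) is obtained by perturbing near $z_{\rm a}$.
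\end{proof}

\subsection{Branches close to maps of rank one}
Multiply the coordinate $y$ of the chart of $S$ by a large constant. Then $\omega_y$
maps onto $[-3,3]$ a segment $T_0\subset T\cap(t_0/2,3t_0/2)$ around $t_0$, on which
\[
|\omega_x|<1,\qquad |\omega_x'|<|\omega_y'|/10,\qquad t_0\,\omega_y'<-4 .
\]
Put $c_h=t_0/h$ for $0<h\le1$, and $c_0=t_0$. For $h\in[0,1]$ define
\[
\Phi_h(x,y)=\omega\big(t_0+c_h(y-h)\big)
\quad\text{on}\quad
\Sigma_h=\{(x,y):\ |x|\le2,\ t_0+c_h(y-h)\in T_0\}.
\]
Since $c_h\ge t_0$, the strip $\Sigma_h$ lies in $[-2,2]^2$. The differential of
$\Phi_h$ is $u\mapsto c_hu_y\,\omega'$. Its kernel is the $x$-axis, its image is
strictly vertical, and $c_h\omega'_y<-4$. So every invertible matrix close enough to
it is admissible, expanding and reversing.

The map $\Phi_h$ sends the line $\{y=h\}$ to the point
$\omega(t_0)\in(-1,1)\times\{0\}$. The map $\Phi_0$ also sends small negative heights
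to small positive ones. Hence, for $\varepsilon$ small, every point of
$D=[-1,1]\times[-\varepsilon,1]$ lies in the interior of some $\Sigma_h$ and is sent
by $\Phi_h$ into $\Int D$. By compactness, finitely many values of $h$ suffice. We
keep only these, together with $h=0$.

We now approximate each of these maps by a branch. By (i), there are $n,m\to\infty$
such that $\kappa\beta^n\lambda^m\to c_h$. As $\cA_y(0)=0$ and $\alpha<\beta$, we get
\begin{equation}\label{e.limit}
\cP^m\circ\cA\circ\cS^n(x,y)=(\sigma^m\cA_x,\lambda^m\cA_y)(\alpha^nx,\beta^ny)
\longrightarrow(0,c_hy)\quad\text{in }C^1(\Sigma_h).
\end{equation}
For $h>0$ we have $\Phi_h(x,y)=\omega(c_hy)$. So the branch
$G_h=\cH\circ\cP^m\circ\cA\circ\cS^n$ is as $C^1$-close to $\Phi_h$ as we wish. We fix
these branches.

For $h=0$, we use (iv) with $s=\lambda^{-m}t_0$. This adds $(0,t_0)$ to
\eqref{e.limit}, so the same composition gives a branch $G_0$ close to $\Phi_0$. We
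choose this last pair $(n,m)$ after everything else. The perturbation is then so small
that the other branches, and the arcs fixed below, persist.

\subsection{Proof of Theorem~\ref{t.blender}}
We check $(R_1)$--$(R_4)$ for every map $C^2$-close to the one just built. The saddle
remains dissipative, and $D\cap\orb(S)=\{S\}$ because the chart is small.

Property $(R_1)$ holds with $g$ a large power of $\cS$. The branches $G_h$ give
$(R_2)$.

For $(R_4)$, take $W=\cS^k(\omega(T))$ with $k$ large. In the linear chart, the stable
manifold of $(S,E^{uu})$ consists of the lines of slope $0$. The slope of $W$ has a
simple zero at the critical point given by (iii). This transversality is $C^2$-open.

It remains to check $(R_3)$. Call \emph{leaf} an arc of $W^u(P)$ which is a horizontal
graph over $[-2,2]$ and is contained in $[-2,2]^2$. Leaves exist. Indeed, before the
last perturbation, $\{\cA_y=0\}$ is near $S$ the graph of a function $\gamma$ with
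$\gamma(0)=0$. Its image by $\cS^{-k}$ contains the graph of
$x\mapsto\beta^{-k}\gamma(\alpha^kx)$, and this function tends to $0$ in
$C^1([-2,2])$.

Let $\Gamma$ be a leaf. The branch $G_h$ sends each segment
$\Sigma_h\cap\{x=\mathrm{const}\}$ to a curve in $\{|x|<1\}$, with vertical tangents,
which joins $\{y>2\}$ to $\{y<-2\}$. This curve crosses $\Gamma$ exactly once. Hence
$G_h^{-1}(\Gamma)$ is a leaf. Since $G_h$ is expanding, the vertical distance from
$z\in\Sigma_h$ to this leaf is at most half the vertical distance from $G_h(z)$ to
$\Gamma$.

Given $z\in D$, we can apply $k$ branches $G_h$ in a row while staying in $D$. Pulling
a leaf back through them gives a leaf at distance at most $4\cdot2^{-k}$ from $z$.
\qed

\section{From reversing configurations to parablenders}
This section proves Theorem~\ref{t.para}. We write $f=f_0$.

\subsection{Itineraries avoid the source}

\begin{lemma}\label{l.isolated}
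Assume the covering property of some order.
\begin{enumerate}[\rm(1)]
\item The compact set $\Lambda_0=\bigcup_{G\in\cG}G(\pi B_G)$ does not meet $\orb(S)$.
\item Let $p_0=S,p_1,p_2,\dots$ be the base points along an itinerary of $\hat S$, and
let $Z=\{f^n(p_k):n,k\ge0\}$. The points $p_k$, $k\ge1$, are not periodic, and every
point of $Z$ is isolated in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p\in\pi B_G$ and $G(p)\in\orb(S)$. Then $p\in\orb(S)$. Both points lie
in $D$, so $p=G(p)=S$. But a branch which fixes a source cannot be expanding there.
This proves (1). The points $p_k$, $k\ge1$, are then preimages of $S$ outside
$\orb(S)$, so they are not periodic.

Let $L$ bound the lengths of the branches in $\cG$. Let $Q\in Z$, with $f^n(Q)=S$. For
a point close to $Q$, the iterates of orders $n,\dots,n+L$ are close to $\orb(S)$,
hence outside $\Lambda_0$. On the other hand, for all but finitely many points of $Z$,
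one of these iterates is some $p_k$ with $k\ge1$, and so lies in $\Lambda_0$.
\end{proof}

\subsection{Defects}
The covering property of order $0$ is given by $(R_2)$, with $B=D$. We now let $d\ge1$
and assume the covering property of order $d-1$, with a set $B\subset J^{d-1}$.

Write a $d$-jet as $\zeta=(z,w)\in J^{d-1}\times\R^2$, where $w$ is the coefficient of
$a^d$. By the chain rule,
\begin{equation}\label{e.affine}
\hat G(z,w)=\big(\hat Gz,\ DG\,w+b_G(z)\big),
\end{equation}
where $DG$ is taken at the base point and $b_G$ is continuous. Since $\|Dg\|<1$, this
formula and an induction on the order show that
\begin{equation}\label{e.attract}
\hat g^{\,n}\to\hat S\quad\text{uniformly on bounded sets of jets based in }D .
\end{equation}

\begin{definition}
A real number $v$ is a \emph{defect} of $\zeta$ if there are branches $H_k$,
admissible at $\pi(\zeta)$, such that $(z_k,w_k):=\hat H_k\zeta$ and $u_k:=DH_k\,e$
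satisfy
\begin{equation}\label{e.defect}
(z_k)\text{ is bounded},\qquad |u_k|\to\infty,\qquad w_k=v\,u_k+o(|u_k|).
\end{equation}
\end{definition}

A jet may have many defects. Each itinerary provides one.

\begin{lemma}\label{l.exist}
Let $\zeta=(z,w)\in B\times\R^2$, let $(G_k)$ be an itinerary of $z$, and put
$H_k=G_k\circ\dots\circ G_1$. Then \eqref{e.defect} holds for some $v$. Moreover,
there is a linear form $\ell(u)=u_y-su_x$, with $|s|\le1/10$, such that
\[
DH_k\,u=\ell(u)\,u_k+o(1)\quad\text{for every }u\in\R^2.
\]
\end{lemma}

\begin{proof}
The vectors $u_k$ are vertical and $|u_k|\ge3^k$. The preimages of the horizontal cone
by the matrices $DH_k$ are nested. So there is a horizontal line $E$ whose images
$E_k=DH_k(E)$ are all horizontal. By admissibility, $DG_k$ contracts $E_{k-1}$ by a
factor at least $3$. The form $\ell$ with kernel $E$ and $\ell(e)=1$ therefore has the
stated property.

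Write $w_k=h_k+v_ku_k$ with $h_k\in E_k$. The projections associated with the
splittings $E_k\oplus\R u_k$ are uniformly bounded, and so are the vectors
$b_{G_k}(z_{k-1})$. By \eqref{e.affine}, there is a constant $C$ such that
\[
|h_k|\le|h_{k-1}|/3+C\qquad\text{and}\qquad|v_k-v_{k-1}|\le C\,3^{-k}.
\]
Thus $(h_k)$ is bounded and $(v_k)$ converges.
\end{proof}

Next, we use the source to bring $u_k$ back to a prescribed size. Let
$K=\max_D\|(Dg)^{-1}\|$.

\begin{lemma}\label{l.return}
Let $v$ be a defect of $\zeta$ and let $t\ne0$. There are a vertical vector $u$ with
$u_y/t\in[1,K]$ and branches $H'_k$, admissible at $\pi(\zeta)$, such that
\[
DH'_k\,e\to u\qquad\text{and}\qquad\hat H'_k\zeta\to\hat S+(0,vu).
\]
\end{lemma}

\begin{proof}
Take $H_k$ as in \eqref{e.defect}. After extraction, $(z_k)$ converges and the sign of
$(u_k)_y$ is constant. If this is not the sign of $t$, we compose each $H_k$ with a
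reversing branch, given by $(R_2)$ at the base point of $\lim z_k$. By
\eqref{e.affine}, this preserves \eqref{e.defect}. So we may assume that the signs
agree.

Let $n_k$ be the largest integer such that $|Dg^{n_k}u_k|\ge|t|$, and put
$H'_k=g^{n_k}\circ H_k$. Then $n_k\to\infty$. The vector $DH'_k\,e=Dg^{n_k}u_k$ is
vertical, and its second coordinate lies between $t$ and $Kt$. After extraction it
converges to a vector $u$. By \eqref{e.affine},
\[
\hat H'_k\zeta=\hat g^{\,n_k}(z_k,0)+(0,Dg^{n_k}w_k).
\]
The first term tends to $\hat S$ by \eqref{e.attract}. By \eqref{e.dom} we have
$\|Dg^{n_k}\|\le2K|t|/|u_k|$. With \eqref{e.defect}, this gives $Dg^{n_k}w_k\to vu$.
\end{proof}

Fix an itinerary of the $(d-1)$-jet of the source, and let $F_j$ be the composition of
its first $j$ branches. Let $V$ and $\ell$ be the defect and the linear form that
Lemma~\ref{l.exist} associates with this itinerary and with the $d$-jet $\hat S$. The
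next lemma is the heart of the proof.

\begin{lemma}\label{l.contract}
Assume $V\ne0$. If $v\ne0$ is a defect of $\zeta$, then $\zeta$ has a defect $v'$ with
$|v'|\le(1-\frac1{4K})|v|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.return} with $t=-2V/v$. It gives a vector $u$, with
$\ell(u)/t\in[\frac12,2K]$, and branches $H'_k$. By Lemma~\ref{l.exist}, we have
$DF_j\,u=\ell(u)\,DF_j\,e+o(1)$. So the top coefficient of
$\hat F_j\big(\hat S+(0,vu)\big)$ is
\[
V\,DF_j\,e+v\,DF_j\,u+o(|DF_j\,e|)
=\Big(v+\frac V{\ell(u)}\Big)DF_j\,u+o(|DF_j\,u|),
\]
and its component in $J^{d-1}$ lies in $B$.

For each $j$, choose $k$ so large that $F_j\circ H'_k$ is admissible at $\pi(\zeta)$,
sends $\zeta$ within distance $1$ of $\hat F_j\big(\hat S+(0,vu)\big)$, and sends $e$
within distance $1$ of $DF_j\,u$. These branches show that
\[
v'=v+\frac V{\ell(u)}=v\,\Big(1-\frac t{2\ell(u)}\Big)
\]
is a defect of $\zeta$. Finally, $t/(2\ell(u))$ lies in $[\frac1{4K},1]$.
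\end{proof}

\subsection{Proof of Theorem~\ref{t.para}}
We first arrange that $V\ne0$. Let $p_1=F_1(S)$ and $u_1=DF_1\,e$. By
Lemma~\ref{l.isolated}, there is a bump function $\psi$, equal to $1$ near $p_1$,
whose support lies in $\Int D$ and meets $Z$ only at $p_1$. For $\theta$ small,
replace $f_a$ by
\[
f_a\circ(\mathrm{id}-\theta a^d\,\psi\,u_1).
\]
This changes neither $f_0$, nor $(S_a)$, nor the action of the branches on $J^{d-1}$.
Along the chosen itinerary, it adds $\theta a^du_1$ to the first branch. It leaves the
other branches unchanged, since $p_1$ is visited only once. So $V$ becomes $V+\theta$,
which is non-zero for arbitrarily small values of $\theta$.

Let $w_S$ be the top coefficient of $\hat S$, and put
$B'=B\times\{w:|w-w_S|\le1\}$. By Lemmas~\ref{l.exist} and~\ref{l.contract}, each
$\zeta\in B'$ has a defect $v$ with $|v|<1/(7K)$. Apply Lemma~\ref{l.return} with
$t=7$. Since $|vu|<1$, we have $\hat H'_k\zeta\in\Int B'$ for $k$ large. Since
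$|u|\ge7$, the branch $H'_k$ is expanding at $\pi(\zeta)$ for $k$ large, by
\eqref{e.dom}. This is the covering property of order $d$, and the theorem follows by
induction. \qed

\section{From parablenders to sinks}
This section proves Theorem~\ref{t.sinks}. Let $B\subset J^r$ and $\cG$ be given by
the covering property.

\subsection{Choice of $\cV$ and $\delta$}\label{ss.choices}
The following choices are made for the map $f=f_0$.

\paragraph{Two preimages of the source.}
Take $(p_k)$ and $Z$ as in Lemma~\ref{l.isolated}. For $n$ large, the point
$Q_1=g^n(p_1)$ is close to $S$ and distinct from it, so it is not in $Z$. The forward
orbit of $Q_1$ is finite, so we can choose $Q_2=p_k$, with $k\ge1$, outside it. Then
\begin{equation}\label{e.indep}
Q_1\ne Q_2\qquad\text{and}\qquad f^m(Q_i)\ne Q_j
\quad\text{for all $m\ge1$ and $i,j\in\{1,2\}$.}
\end{equation}
Each $Q_i$ is the image of $S$ by an admissible branch $H^i$. The jet of its
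continuation $Q_i(a)$ lies in $\Int B$. For $Q_1$ this follows from
\eqref{e.attract}, when $n$ is large.

\paragraph{A scale for the graph transform.}
A \emph{$\rho$-graph at $p$} is a horizontal graph over $[p_x-\rho,p_x+\rho]$ at
vertical distance at most $\rho/2$ from $p$. Let $A$ be an expanding matrix. A
$\rho$-graph at $0$ meets the line $\R\,Ae$ at a point of height at most $0.51\rho$
and abscissa at most $0.06\rho$, in modulus. So its image by $A^{-1}$ is a horizontal
graph which meets the $y$-axis within $\rho/4$ of the origin and extends more than
$2\rho$ on each side.

Hence we can fix $\rho<1$ so small that the following holds for all $G\in\cG$ and
$p\in\pi B_G$. The matrix $DG$ is expanding on the $2\rho$-neighborhood of $p$, and:
\begin{enumerate}
\item[$(P_1)$] If $G'$ is $C^1$-close to $G$ and $p'$ is close to $G(p)$, then every
$\rho$-graph at $p'$ contains the image by $G'$ of a $\rho$-graph at $p$.
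\end{enumerate}
Let $\Lambda$ be the union of the closed $2\rho$-neighborhood of $\Lambda_0$ and a
small closed neighborhood of $\orb(P)$. For $\rho$ small, it does not meet $\orb(S)$.

By $(R_3)$, we can fix finitely many arcs of $W^u(P)$, horizontal graphs over
$[-2,2]$, such that each point of $D$ is at vertical distance less than $\rho/4$ from
one of them. We call them the \emph{initial graphs}. Let $L$ bound the lengths of the
branches in $\cG$, and the time after which the backward orbits of the initial graphs
stay well inside the chosen neighborhood of $\orb(P)$.

\paragraph{Two sites of perturbation.}
We choose disjoint closed discs $O_1,O_2\subset\Int D$, centered at $Q_1,Q_2$, so
small that $O=O_1\cup O_2$ has the following properties.
\begin{enumerate}
\item[$(P_2)$] Every orbit segment of positive length from $O$ to $O$ contains $L+1$
consecutive points outside $\Lambda$.
\item[$(P_3)$] The set $O$ is disjoint from the points $f^m(Q_i)$, $m\ge1$, and from
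the closure of $\bigcup_{m,n\ge0}f^m(g^n(W))$.
\end{enumerate}
For $(P_2)$, note that an orbit which starts very close to $Q_i$ follows $\orb(S)$ for
a long time, and by \eqref{e.indep} it does not return to $O$ in the meantime. For
$(P_3)$, note that this closure is contained in $W^s(P)\cup\orb(S)$, which contains
neither $Q_1$ nor $Q_2$.

\paragraph{The neighborhood.}
Properties $(R_1)$, $(R_4)$, $(P_1)$--$(P_3)$ and the dissipativity of $P$ persist
under $C^2$-small perturbations of $f$. So do the stated properties of the branches
and of the initial graphs. We choose $\cV$ and $\delta<1/2$ so that all this holds,
with $Q_i(a)\in\Int O_i$ and $|Q_i(a)-Q_i|<\rho/2$, for every family in $\cV$ and
every $|a|\le2\delta$.

The action of a branch on $r$-jets at a parameter $a_0$ depends continuously on $a_0$
and on the $C^r$-family. So we can also require the following, for $|a_0|\le\delta$:
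each $G\in\cG$ sends $B_G$ into $B$ when it acts on jets at $a_0$, and the jets of
$Q_1(a)$ and $Q_2(a)$ at $a_0$ lie in $B$. These jets thus have itineraries.

Smooth families are dense in $\cV$. From now on, $(f_a)$ is an arbitrary smooth family
in $\cV$, and constants may depend on it.

\subsection{Unstable arcs which follow a preimage of the source}

\begin{lemma}\label{l.slow}
There is $C>0$ such that the following holds for all small $\eta>0$, all
$|a_0|\le\delta$ and $i\in\{1,2\}$. Over $I=[a_0-\eta,a_0+\eta]$, there is a smooth
family of arcs of $W^u(P_a)$ which are horizontal graphs and contain points
$q(a)=Q_i(a)+v(a)\,e$ such that
\[
|v^{(j)}(a)|\le C\eta^{r+1-j}\qquad\text{for }a\in I,\ 0\le j\le r .
\]
The backward orbit of $q(a)$ meets $O$ only at $q(a)$.
\end{lemma}

\begin{proof}
Take an itinerary $(G_k)$ of the jet of $Q_i(a)$ at $a_0$. Consider the germs at $a_0$
\[
z_k(a)=(x_k(a),y_k(a))=G_{k,a}\circ\dots\circ G_{1,a}(Q_i(a)).
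\]
Their $r$-jets lie in $B$. Fix a large integer $n$. For $|a|\le2\delta$, the
continuation of some initial graph contains a $\rho$-graph $\gamma_n(a,\cdot)$ at
$z_n(a_0)$. By $(P_1)$, we obtain $\rho$-graphs $\gamma_k(a,\cdot)$ at $z_k(a_0)$ for
$k=n-1,\dots,0$. They are arcs of $W^u(P_a)$. Writing $G_{k,a}=(X,Y)$, they satisfy
\begin{equation}\label{e.graph}
Y(a,x,y)-\gamma_k\big(a,X(a,x,y)\big)=0\qquad\text{for }y=\gamma_{k-1}(a,x).
\end{equation}
The derivative of the left-hand side with respect to $y$ is
$\mu=\partial_yY-\partial_x\gamma_k\,\partial_yX$. We have $|\mu|\ge2$, because
$DG_{k,a}\,e$ is vertical and has norm greater than $3$.

\smallskip\noindent
\emph{Step 1: each derivative of $\gamma_k$ is bounded independently of $k,n,a_0$.}
This is known for $\gamma_k$ and $\partial_x\gamma_k$. Order the other derivatives
$\partial=\partial_a^l\partial_x^j$ first by $l+j$, then by $l$. Differentiating
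\eqref{e.graph} gives
\[
\mu\,\partial\gamma_{k-1}=\xi^j\,\partial\gamma_k+\cdots,
\qquad\xi=\partial_xX+\partial_yX\,\partial_x\gamma_{k-1}.
\]
The dots stand for a polynomial in derivatives of $X,Y$ and in earlier derivatives of
$\gamma_{k-1},\gamma_k$. We have $|\xi|\le1$, since $DG_{k,a}^{-1}$ expands horizontal
vectors. By induction on $\partial$, we get
$\sup|\partial\gamma_{k-1}|\le\frac12\sup|\partial\gamma_k|+\mathrm{const}$. As there
are finitely many initial graphs, the bound follows.

\smallskip\noindent
\emph{Step 2: the distance to $Q_i(a)$ has a small jet.}
Let $v_k(a)=\gamma_k(a,x_k(a))-y_k(a)$. At the point $z_{k-1}(a)$, the left-hand side
of \eqref{e.graph} equals $-v_k(a)$. Integrating $\mu$ along the vertical segment from
this point to the graph of $\gamma_{k-1}$ gives
\[
v_k=\mu_k\,v_{k-1},\qquad
\mu_k(a)=\int_0^1\mu\big(a,\,z_{k-1}(a)+s\,v_{k-1}(a)\,e\big)\,ds .
\]
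We have $|\mu_k(a_0)|\ge2$. By Step~1 and the compactness of $B$, the $r$-jets of
$\mu_k$ and $v_k$ at $a_0$ are uniformly bounded. By the Leibniz rule, the $r$-jet of
$v_0=v_n/(\mu_1\cdots\mu_n)$ at $a_0$ is $O(n^r2^{-n})$.

\smallskip
The function $v=v_0$ is defined on $[-2\delta,2\delta]$, and its $C^{r+1}$-norm is
uniformly bounded by Step~1. Choose $n$ such that $n^r2^{-n}\le\eta^{r+1}$. Taylor's
formula then gives the estimate. In particular $q(a)\in O_i$ for $a\in I$, if $\eta$
is small.

The backward orbit of $q(a)$ visits the graphs $\gamma_1,\dots,\gamma_n$ and then
converges to $\orb(P_a)$. Among any $L+1$ consecutive points of this orbit, one lies
in $\Lambda$. By $(P_2)$, it does not meet $O$ again.
\end{proof}

\subsection{Closing a sink}

\begin{lemma}\label{l.close}
Let $I,q,v$ be as in Lemma~\ref{l.slow} and let $N\ge1$. There are an integer $m\ge N$
and, for $a\in I$, smooth families of points $x'(a)$ and of rigid motions $R_a$ of the
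chart, such that:
\begin{enumerate}[\rm(1)]
\item $x'(a)$ is an attracting fixed point of $f_a^m\circ R_a$;
\item $f_a^k(R_a(x'(a)))\notin O$ for $0<k<m$.
\end{enumerate}
They can be chosen with $x'$ arbitrarily close to $q$, and with $(a,z)\mapsto R_a(z)$
arbitrarily $C^r$-close on $I\times D$ to $(a,z)\mapsto z-v(a)\,e$.
\end{lemma}

\begin{proof}
Let $E(a)$ be the tangent line of the unstable arc at $q(a)$. Translate it to
$Q_i(a)$, and pull it back by $H^i_a$ to a line at $S_a$. This line is horizontal,
hence distinct from $E^{cu}$. So it lies in the unstable manifold of $(S_a,E^{uu})$.
Apply $(R_4)$ and the inclination lemma in the projective bundle, and then push by
$H^i_a$. For $n$ large, we find on the arc $H^i_a(g_a^n(W_a))$ of $W^s(P_a)$ a point
$q^s(a)$, with tangent line $E^s(a)$, such that
\[
(q^s,E^s)\ \text{ is arbitrarily $C^r$-close to }\ (Q_i,E)\ \text{ on }I .
\]
We fix such an $n$. By $(P_3)$, the forward orbit of $q^s(a)$ does not return to $O$,
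and $\orb(P_a)$ does not meet $O$.

Take smooth families of short segments $\Delta^s_a$ and $\Delta^u_a$, transverse to
the stable arc at $q^s(a)$ and to the unstable arc at $q(a)$ respectively. Apply the
inclination lemma at $P_a$, to the return map and to its local inverse. For
arbitrarily large $m$, we get an orbit segment from a point $x(a)\in\Delta^s_a$ to a
point $x'(a)=f_a^m(x(a))\in\Delta^u_a$. It follows the forward orbit of $q^s(a)$,
stays near $\orb(P_a)$, and then follows the orbit which leads to $q(a)$. Its
intermediate points therefore avoid $O$. Consider the lines
\[
F=(Df_a^m)^{-1}(T\Delta^u_a)\ \text{ at }x(a),\qquad
F'=Df_a^m(T\Delta^s_a)\ \text{ at }x'(a).
\]
The inclination lemma also gives $(x,F)\to(q^s,E^s)$ and $(x',F')\to(q,E)$ in
$C^r(I)$, as $m\to\infty$. Let $R_a$ be the rigid motion, with small angle, which
sends $(x',F')$ to $(x,F)$. It is close to the translation by $-v(a)\,e$, and it
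satisfies (2).

All but a bounded number of points of the orbit segment are close to $\orb(P_a)$. As
$P_a$ is dissipative, $\det Df_a^m(x)\to0$. As $\Delta^u_a$ is transverse to the
unstable arc, its tangent vectors are expanded backwards, so $\|Df_a^m|F\|\to0$. Both
limits are uniform on $I$.

Take unit vectors in $F$ and in $T\Delta^s_a$ as a basis at $x(a)$. Their angle is
bounded away from zero. The differential of $R_a\circ f_a^m$ at its fixed point $x(a)$
sends $T\Delta^s_a$ to $F$, so its matrix is
\[
\begin{pmatrix}o(1)&*\\ o(1)&0\end{pmatrix}.
\]
Its trace and its determinant tend to $0$, and hence so do its eigenvalues. Since
$f_a^m\circ R_a$ is conjugate to $R_a\circ f_a^m$, this gives (1).
\end{proof}

\subsection{Proof of Theorem~\ref{t.sinks}}
Fix a smooth function $\chi$, supported in $(-1,1)$ and equal to $1$ on
$[-\frac12,\frac12]$. For $i=1,2$, fix a smooth function $\psi_i$, supported in $O_i$
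and equal to $1$ near $\{Q_i(a):|a|\le2\delta\}$.

Let $N\ge1$, and let $\eta=\delta/n$ with $n$ a large integer. For $|j|\le n$, apply
Lemmas~\ref{l.slow} and~\ref{l.close} at $a_0=j\eta$, with the index $i(j)\in\{1,2\}$
which has the parity of $j$. We get points $x'_j(a)$ and motions $R_{j,a}$. We take
the errors in Lemma~\ref{l.close} smaller than $\eta^{r+1}$. Define
\[
\Psi_a(z)=z+\sum_{|j|\le n}\chi\Big(\frac a\eta-j\Big)\,\psi_{i(j)}(z)\,
\big(R_{j,a}(z)-z\big),
\qquad\tilde f_a=f_a\circ\Psi_a,
\]
where $\Psi_a$ is the identity outside $O$.

The terms of the sum have disjoint supports in $(a,z)$. Indeed, indices of the same
parity use disjoint parameter intervals, and indices of opposite parities use disjoint
discs. By Lemma~\ref{l.slow} and the Leibniz rule, each term has $C^r$-norm $O(\eta)$.
So $(\tilde f_a)$ tends to $(f_a)$ in the $C^r$-topology as $\eta\to0$.

Let $|a|\le\delta$, and choose $j$ with $|a-j\eta|\le\eta/2$. Then $\Psi_a=R_{j,a}$
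near $x'_j(a)$, and $\tilde f_a=f_a$ outside $O$. By Lemma~\ref{l.close}, the point
$x'_j(a)$ is a sink of $\tilde f_a$. Its orbit first returns to $O$ at time $m$, so
its period is $m\ge N$. \qed

\end{document}
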